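\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\def\kt{k_\perp}
\def\cO#1{{\cal O}\!\left(#1\right)}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Transverse momentum spectra of hadrons about the momentum axis of a jet in complete next-to-MLLA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\kt$-spectrum of hadrons in a narrow anti-$k_t$ quark or gluon jet is computed with respect to the total momentum of the jet, the axis used in experiment. It is expressed through the hump-backed plateau with all corrections of relative order $\sqrt{\alpha_s}$ and $\alpha_s$. The formula is positive, needs no cut on the hadron energy, and is exact at lowest order when $\kt$ is comparable to the jet hardness. It differs from the known spectrum about the energy flux already at leading order. The ratio of the two is found in closed form. On the hard side of the hump it tends to $2$ for gluon jets and to $13/9$ for quark jets.
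\end{abstract}

\section{Introduction}

The soft hadrons of a jet come from a coherent gluon cascade. Their energy spectrum, the hump-backed plateau, is described by the Modified Leading Logarithmic Approximation (MLLA) together with Local Parton Hadron Duality (LPHD) \cite{Basics,LPHD}. Their transverse momenta test the cascade in more detail, because $\kt$ also depends on the direction of a hadron, and therefore on the choice of axis.

The $\kt$-spectrum was obtained in MLLA by P\'erez Ramos and Machet \cite{PM}. Arleo, P\'erez Ramos and Machet added next-to-MLLA (NMLLA) terms \cite{APM,RPR}, and CDF compared both predictions with data \cite{CDF}. Three problems are left open in \cite{RPR}:
\begin{itemize}
\item[$(i)$] the NMLLA terms come from expanding the MLLA equations and are incomplete;
\item[$(ii)$] the distribution turns negative at large energy fraction $x$, and is cut by hand at some $\ell_{\rm min}$ in $\ell=\ln(1/x)$;
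\item[$(iii)$] $\kt$ is measured from the energy flux, and the matching to the experimental axis is unknown.
\end{itemize}

Much has been learned since. The small-$x$ evolution of the energy spectrum is known through next-to-next-to-leading logarithms (NNLL) \cite{Vogt,KVY,NR}, and that of the multiplicity to still higher order \cite{Wang,High}. At angles $\Theta$ much smaller than the jet radius $\Theta_0$, the distribution about the momentum axis obeys transverse-momentum-dependent (TMD) factorization \cite{KLRX}. The small-$x$ logarithms of the TMD matching coefficients have been resummed \cite{LYZZ}. The closest work is that of Wang \cite{Wang}, who resums at NNLL the angular density of hadrons, integrated over $x$, for $\Theta\ll\Theta_0$.

These results do not by themselves give the soft $\kt$-spectrum, which requires $x$ and $\Theta$ jointly, up to the edge of the jet. The region $\Theta\sim\Theta_0$ holds a fraction $\cO{\sqrt{\alpha_s}}$ of the hadrons and so matters already in MLLA. To our knowledge, $(i)$--$(iii)$ have not been solved for the measured axis. We solve them here.

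We consider an inclusive sample of anti-$k_t$ jets \cite{antikt} with energy $E$, radius $\Theta_0\ll1$ and hardness $Q=E\Theta_0$. The axis is the total jet momentum. For a hadron with $\kt=xE\Theta$ we use
\begin{equation}
\ell=\ln\frac1x,\qquad y=\ln\frac{\kt}{Q_0},\qquad t=\ln\frac{\Theta_0}{\Theta},\qquad \ell+y+t=Y=\ln\frac{Q}{Q_0},
\end{equation}
where $Q_0$ is a hadronic scale. The plateau $D_A(\ell,y)$ is the number of hadrons per unit $\ell$ in a jet of flavor $A=g,q$ and hardness $Q_0e^{\ell+y}$. The expansion parameter is $\gamma_0$, with $\gamma_0^2=2N_c\alpha_s/\pi$ in the $\overline{\rm MS}$ scheme, taken at $Q$ unless another scale is shown.

In the \emph{soft region}, $\ell$ and $y$ are both of order $Y\sim1/\alpha_s$. There each derivative of $D_A$ costs a factor $\gamma_0$, and $D_A=r_AD_g\,[1+\cO{\gamma_0}]$ with $r_g=1$ and $r_q=r=C_F/N_c$ \cite{Basics}. The number of hadrons within an angle $\Theta$ of the axis behaves symbolically as
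\begin{equation}\label{eq:symb}
\exp\left(-{\rm const}\cdot\gamma_0t\right)\times\exp\left(-\tfrac12r_A\gamma_0^2t^2\right).
\end{equation}
The first factor is present for any axis. The second is the Sudakov probability that recoil has not moved the axis away from the leading parton \cite{Seymour,KLRX}. The hadrons are spread over $t\lesssim1/\gamma_0$, where both factors are of order one. Recoil is thus a leading effect, and a term $\gamma_0^{2n}t^m$ counts as $\gamma_0^{2n-m}$.

By \emph{complete NMLLA} we mean that, in the soft region, the $\kt$-spectrum is expressed through the plateau with a relative error $\cO{\gamma_0^3}$. The main result is Eqs.~(\ref{eq:main}) and (\ref{eq:kt}), with the closed form (\ref{eq:closed}). The derivation is by perturbative power counting. Its published inputs are collinear factorization, soft-gluon coherence and TMD factorization, each stated where it is used.

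\section{NMLLA evolution equations}

We first put the evolution of the in-jet plateau in a form that is complete at NMLLA. Its NNLL content is known \cite{Vogt,KVY}, but this particular form is needed to obtain a positive spectrum.

A jet is given the flavor of the parton whose splitting it contains, and the flavor fractions of the sample are taken at next-to-leading order. To our accuracy $D_A$ does not depend on the sample. Indeed, an energetic parton just outside the jet has probability $\cO{\gamma_0^2}$ and affects a fraction $\cO{\gamma_0}$ of the hadrons. Soft radiation outside the jet does not change the selection and is part of $D_A$.

With $T_R=1/2$, $\varphi=n_fT_R/N_c$ and $\zeta_2=\pi^2/6$, the coupling runs as $\dd\gamma_0^2/\dd Y=-\beta_0\gamma_0^4+\ldots$, where $\beta_0=11/12-\varphi/3$. The splitting functions, summed over quarks and antiquarks, are
\begin{align*}
\Phi_q^q(z)&=\Phi_q^g(1-z)=C_F\frac{1+z^2}{1-z},\qquad
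\Phi_g^q(z)=2n_fT_R\left[z^2+(1-z)^2\right],\\
\Phi_g^g(z)&=2N_c\left[\frac z{1-z}+\frac{1-z}z+z(1-z)\right].
\end{align*}
We define the rates
\begin{equation}\label{eq:sigma}
\sigma_A^B(z,k)=\frac{\alpha_s(k)}{\pi}\Big[1+\gamma_0^2(k)\big(\kappa(1-z)+Kz\big)\Big]\Phi_A^B(z),
\end{equation}
\begin{equation}\label{eq:kappaK}
\kappa=\frac{\varphi\,(26r-23)}{36},\qquad K=\frac{67}{72}-\frac{5\varphi}{18}.
\end{equation}
The evolution equations, at hardness $Q=Q_0e^{\ell+y}$, are
\begin{equation}\label{eq:evol}
\partial_yD_A(\ell,y)=\sum_B\int_0^1\dd z\,\Big[\sigma_A^B(z,zQ)\,D_B(\ell+\ln z,y)-z\,\sigma_A^B(z,Q)\,D_A(\ell,y)\Big]+\cO{\gamma_0^4D_A}.
\end{equation}
They are the MLLA equations with one two-loop constant, $\kappa$. The constant $K$ changes (\ref{eq:evol}) only at $\cO{\gamma_0^4}$, and is fixed in the next section.

To derive (\ref{eq:evol}), write the exact evolution as
\begin{equation}\label{eq:general}
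\partial_yD_A=\sum_{n\ge1}\sum_B\int_0^1\dd z\,\gamma_0^{2n}(zQ)\,p^{(n)}_{AB}(z)\,D_B(\ell+\ln z,y).
\end{equation}
This defines the kernels $p^{(n)}$ order by order. In their moments $p^{(n)}(\nu)=\int\dd z\,z^\nu p^{(n)}(z)$, the variable $\nu$ stands for $\partial_\ell=\cO{\gamma_0}$. We use two known consequences of coherence \cite{Basics,DMS,MM,NR}.

First, once the cascade is ordered in angle and the coupling is taken at the transverse momentum $zQ$, each loop gives at most one logarithm of energy. Hence $p^{(n)}$ has poles $\nu^{-m}$ with $m\le n$ only. Second, the poles with $m=n$ come from gluons strongly ordered in energy, at fixed coupling. They are proportional to the color charge of the jet, and the growth rate $\gamma$ that they generate obeys
\[
\nu=\tfrac12\gamma_0^2\,\chi(\gamma/2),\qquad \chi(u)=2\psi(1)-\psi(u)-\psi(1-u)=1/u+2\zeta_3u^2+\ldots
\]
This gives $\gamma=\gamma_0^2/\nu+\cO{\gamma_0^8/\nu^4}$, so the poles with $m=n=2$ and $m=n=3$ are absent. A term $\gamma_0^{2n}\nu^{-m}$ matters only if $2n-m\le3$. Besides $p\equiv p^{(1)}$, we therefore need only the simple pole of $p^{(2)}$, acting on the vector $\mathbf r=(1,r)^T$ in the basis $(g,q)$.

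We fix this pole by matching at two loops. In moment space, collinear factorization gives $D=(1+\gamma_0^2C+\ldots)\,d$. The $\overline{\rm MS}$ fragmentation functions $d$ obey $\partial_Yd=(\gamma_0^2p+\gamma_0^4p_T+\ldots)\,d$, so the two-loop kernel for $D$ is $p_T+[C,p]-\beta_0C$. Expanding (\ref{eq:general}) in $\ln z$ gives instead $p^{(2)}+\dot p\,(p-\beta_0)$, where the dot denotes $\dd/\dd\nu$. With $C=\dot p+\hat C$, equating the two yields
\begin{equation}\label{eq:match}
p^{(2)}=p_T-p\,\dot p+[\hat C,p]-\beta_0\hat C .
\end{equation}
Put $e_g=67/36-\zeta_2$, $e_q=5/8-\zeta_2$ and $a_1=11/12+\varphi(1-2r)/3$. With rows labeled by the parent, the one-loop kernel and the poles of the two-loop timelike kernel \cite{twoloop} are
\begin{align*}
p&=\begin{pmatrix}\frac1\nu-\frac{11}{12}-\frac\varphi3+e_g\nu&\ \frac{2\varphi}3-\frac{13\varphi}{18}\nu\\[3pt]
r\left(\frac1\nu-\frac34+\frac78\nu\right)&\ re_q\nu\end{pmatrix}+\cO{\nu^2},\\[4pt]
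p_T&=\begin{pmatrix}-\frac1{\nu^3}+\frac{a_1}{\nu^2}-\frac{23\varphi(1-2r)}{36\nu}&\ -\frac{5\varphi}{9\nu}\\[3pt]
r\left(-\frac1{\nu^3}+\frac3{4\nu^2}+\frac{17}{72\nu}\right)&\ -\frac{5r\varphi}{9\nu}\end{pmatrix}+\cO{1}.
\end{align*}
The one-loop coefficient for anti-$k_t$ jets \cite{FJF}, normalized per jet, is
\[
C_{AB}=\frac1{2N_c}\int_0^1\dd z\Big[z^\nu h_A^B-\delta_{AB}\,z\sum_{B'}h_A^{B'}\Big],\qquad h_A^B=\Phi_A^B\ln[z(1-z)]+\tfrac12\epsilon_A^B .
\]
Here $\epsilon_q^q=C_F(1-z)$, $\epsilon_q^g=C_Fz$, $\epsilon_g^q=4n_fT_Rz(1-z)$ and $\epsilon_g^g=0$. It follows that $\hat C$ is regular at $\nu=0$.

The triple and double poles cancel in $p_T-p\,\dot p$, as coherence requires, and one finds
\begin{align*}
(p_T-p\,\dot p)\,\mathbf r&=\frac1\nu\Big(\kappa,\ r\big[\zeta_2-\tfrac34+re_q+\tfrac16r\varphi\big]\Big)^T+\cO1,\\
\hat C(0)\,\mathbf r&=\Big(\tfrac1{36}\varphi(23-20r),\ r\big[\tfrac34-\zeta_2-re_q\big]\Big)^T .
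\end{align*}
The pole of $p$ is $\mathbf r\,(1,0)/\nu$, so the commutator in (\ref{eq:match}) adds $[\hat C\mathbf r-(\hat C\mathbf r)_g\,\mathbf r]/\nu$. The sum is $p^{(2)}\mathbf r=\kappa\,\mathbf r/\nu+\cO1$, with the same $\kappa$ in both rows. This is the pole supplied by (\ref{eq:sigma}), which establishes (\ref{eq:evol}).

We shall also use the moments $D_A(\omega,Y)=\int\dd\ell\,e^{-\omega\ell}D_A(\ell,Y-\ell)$, with $\omega=\cO{\gamma_0}$, and their growth rates $\gamma_A=\partial_Y\ln D_A(\omega,Y)$. The quark equation gives $D_q=r[1+(a_1-\frac34)\partial_\ell+\ldots]D_g$. We insert this in the gluon equation and apply $\partial_\ell$. With primes denoting $\partial_Y$, the result is
\begin{align}
\gamma_g(\omega+\gamma_g)+\gamma_g'&=\gamma_0^2\Big[1-a_1(\omega+\gamma_g)+\hat a_2(\omega+\gamma_g)^2+(\kappa+a_1\beta_0)\gamma_0^2\Big],\notag\\
\gamma_q&=\gamma_g+\left(a_1-\tfrac34\right)\gamma_g',\label{eq:riccati}
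\end{align}
where $\hat a_2=e_g-\frac{13}{18}\varphi r+\frac23\varphi r\,(a_1-\frac34)$. Iteration determines $\gamma_A$ through $\gamma_0^3$. At $\omega=0$,
\begin{equation}\label{eq:gamma0}
\gamma_g=\gamma_0+\Big(\frac{\beta_0}4-\frac{a_1}2\Big)\gamma_0^2+\frac12\Big(\kappa+\hat a_2+\frac{a_1^2}4+\frac{a_1\beta_0}2+\frac{3\beta_0^2}{16}\Big)\gamma_0^3 .
\end{equation}
As a check, drop the terms with explicit $\beta_0$, which come from the running. The last coefficient becomes
\[
\frac{1193-576\zeta_2-56\varphi(5+2r)+16\varphi^2(1+4r-12r^2)}{1152},
\]
which is that of the NNLL $\overline{\rm MS}$ eigenvalue \cite{KVY,BKK}. The agreement fails if $\kappa$ is omitted.

\section{Single inclusive $\boldsymbol{k_\perp}$-distribution about the momentum axis in NMLLA}

Let $F_A(\ell,t)$ be the number of hadrons per unit $\ell$ within an angle $\Theta$ of the axis, so that $\dd^2N_A/\dd\ell\,\dd y=-\partial_tF_A$. We compute $F_A$ first at fixed $t$ and then for $t\sim1/\gamma_0$. Throughout, $y=Y-t-\ell$, and $D_A(\ell,y)$ is the plateau at hardness $E\Theta$.

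For fixed $t$, we cluster the same events a second time with radius $\Theta$. In a given bin of jet energy we compare two counts: the hadrons within $\Theta$ of the axis of a jet of radius $\Theta_0$, and the hadrons in jets of radius $\Theta$. They equal $\sum_An_A(\Theta_0)F_A$ and $\sum_An_A(\Theta)D_A$ respectively, where $n_A$ is the number of jets of the given radius.

Suppose that one energetic parton is present, with any number of soft ones. The anti-$k_t$ boundary is then a circle centered on that parton, and the two counts agree up to powers of the soft energy fractions. All soft emission, including its non-global part, therefore cancels in their difference. The counts also agree for two energetic partons separated by less than $\Theta$ or by more than $\Theta_0$. Three resolved energetic partons cost $\gamma_0^4$.

What remains is one splitting of $A$ at an angle $\Theta<\theta<\Theta_0$. It produces a parton $B$ with probability $(\alpha_s/\pi)\Phi_A^B(z)\,\dd z\,\dd\theta/\theta$. This is already $\cO{\gamma_0^2}$, so leading accuracy suffices for the hadrons of $B$, as in the method of \cite{Lund}. Up to relative corrections $\cO{\gamma_0}$, they are collinear to $B$ and their number is $(r_B/r_A)D_A$.

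In the first count these hadrons are included if the distance $(1-z)\theta$ from $B$ to the axis is less than $\Theta$. In the second count the splitting replaces one jet by two, which is exactly what distinguishes $n_A(\Theta)$ from $n_A(\Theta_0)$. The total splitting rate is proportional to $\sum_B\int\dd z\,z\Phi_A^B$, because the two energy fractions add up to one. Hence, with $\vartheta$ the step function,
\[
F_A-D_A=D_A\,\frac{\alpha_s}\pi\sum_B\int_0^1\dd z\,\Phi_A^B(z)\int_\Theta^{\Theta_0}\frac{\dd\theta}\theta\Big[\frac{r_B}{r_A}\,\vartheta\big(\Theta-(1-z)\theta\big)-z\Big]+\cO{\gamma_0^3D_A}.
\]
Integrating over $\theta$ gives
\begin{align}
F_A&=D_A(\ell,y)\big[1+\gamma_0^2f_A(t)+\cO{\gamma_0^3}\big],\notag\\
f_A(t)&=\frac1{2N_c}\sum_B\int_0^1\dd z\,\Phi_A^B(z)\Big[\frac{r_B}{r_A}\min\Big(t,\ln\frac1{1-z}\Big)-zt\Big].\label{eq:fixed}
\end{align}
The integral converges at both ends, which confirms that only hard splittings contribute. At large $t$,
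\begin{equation}\label{eq:fas}
f_A=-r_A\Big(\frac{t^2}2-\beta_At\Big)-c_A+\cO{e^{-t}},\qquad c_g=e_g-\frac{13}{18}\varphi r,\qquad c_q=e_q+\frac78r,
\end{equation}
with $\beta_g=\beta_0$ and $\beta_q=3/4$.

For $t\gg1$ we use TMD factorization \cite{KLRX}. Let $W_A(\omega,b)$ be the $x^\omega$ moment of the hadron distribution, Fourier transformed in the vector $\mathbf k_\perp/x$. Put $b_0=2e^{-\gamma_E}$, $\mu_b=b_0/b$ and $\tau=\ln(Q/\mu_b)$. At leading power in $\Theta/\Theta_0$,
\begin{equation}\label{eq:tmd}
W_A=(1+H_A\gamma_0^2)\,e^{-S_A(\tau)}\,T_A(\omega,\mu_b).
\end{equation}
Here $T_A$ is the TMD fragmentation function with both of its scales set to $\mu_b$, and it does not depend on $\Theta_0$. The other factors do not depend on $\omega$, and $H_A$ is a one-loop constant that we shall not need.

We do not expand $T_A$, so no logarithm of $x$ is lost. The factorization persists at small $x$ because partons at angles much larger than $\Theta$ are seen from inside the cone only through their total color and recoil. Their own radiation into the cone is suppressed by its solid angle (see also \cite{Wang}).

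The exponent in (\ref{eq:tmd}) is
\begin{equation}\label{eq:S}
S_A(\tau)=r_A\int_0^\tau\dd t'\,\gamma_0^2(Qe^{-t'})\Big[\big(1+K_{\rm cusp}\gamma_0^2\big)t'-\beta_A\Big]+r_A\frac{\zeta_2}8\gamma_0^4\tau^2+\ldots,
\end{equation}
with $K_{\rm cusp}=67/72-\zeta_2/4-5\varphi/18$ \cite{CMW}. The last term is the leading non-global logarithm, $r_AN_c^2(\pi^2/3)(\alpha_s\tau/2\pi)^2$, which for narrow anti-$k_t$ jets is the same as for a hemisphere \cite{NGL,Wang}. The omitted terms are of order $\gamma_0^4\tau$, $\gamma_0^6\tau^3$ or smaller, hence $\cO{\gamma_0^3}$. The non-global term cancels the $\zeta_2$ of the cusp coefficient. It simply turns $K_{\rm cusp}$ into the constant $K$ of (\ref{eq:kappaK}).

The moments of $F_A$ are $\int_0^\infty\dd u\,J_1(u)\,W_A(\omega,u/E\Theta)$, in which $\tau=t+\ln(u/b_0)$. Now
\[
\int_0^\infty\dd u\,J_1(u)\Big(\frac u{b_0}\Big)^s=e^{\gamma_Es}\,\frac{\Gamma(1+s/2)}{\Gamma(1-s/2)}=1+\cO{s^3},
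\]
and each $\tau$-derivative of $W_A$ costs $\gamma_0$. Up to $\cO{\gamma_0^3}$, the moments of $F_A$ therefore equal $W_A$ at $\tau=t$. We compare (\ref{eq:tmd}) with (\ref{eq:fixed}) order by order in $\gamma_0$ and let $t$ become large. Using (\ref{eq:fas}), we obtain
\begin{equation}\label{eq:TD}
(1+H_A\gamma_0^2)\,T_A(\omega,\mu)=\big[1-c_A\gamma_0^2+\cO{\gamma_0^3}\big]\,D_A\big(\omega,\ln(\mu/Q_0)\big).
\end{equation}
Both $T_A$ and $D_A$ depend on the single scale $\mu$, so this relation can be used at $\mu=E\Theta$ for all $t\lesssim1/\gamma_0$. Changing the scale of the explicit couplings costs only $\gamma_0^4t$. Thus $F_A=(1-c_A\gamma_0^2)\,e^{-S_A(t)}D_A$ for $1\ll t\lesssim1/\gamma_0$.

To join the two regions, we define
\begin{align}
V_A(t)&=\sum_B\int_0^{1-e^{-t}}\!\!\dd z\,z\,\sigma_A^B(z,Qe^{-t}),&\Delta_A(t)&=\exp\Big[-\int_0^t\dd t'\,V_A(t')\Big],\notag\\
u_A(t)&=\frac1{2N_c}\sum_B\int_{1-e^{-t}}^1\!\!\dd z\,\Phi_A^B(z)\Big(\frac{r_B}{r_A}-z\Big),&U_A(t)&=\int_0^t\dd t'\,u_A(t').\label{eq:defs}
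\end{align}
Differentiating (\ref{eq:fixed}) shows that $\gamma_0^2f_A=\gamma_0^2U_A+\ln\Delta_A$ at order $\gamma_0^2$. At large $t$ the function $u_A$ falls like $e^{-t}$, while $V_A=\dd S_A/\dd t$ up to terms of order $\gamma_0^2e^{-t}$, $\gamma_0^4$ and $\gamma_0^6t^2$. The following expression therefore reproduces both regions, and holds for all $0\le t\lesssim1/\gamma_0$:
\begin{equation}\label{eq:F}
F_A(\ell,t)=\Delta_A(t)\,\big[1+\gamma_0^2U_A(t)+\cO{\gamma_0^3}\big]\,D_A(\ell,y).
\end{equation}
The factor in front of $D_A$ takes the place of the color current of \cite{PM,APM,RPR}. It does not depend on $x$. Neither (\ref{eq:evol}) nor LPHD is needed for (\ref{eq:F}), and $D_A$ may be taken from data. For $t\gg1$, its integral over $\ell$ lies in the domain already treated in \cite{Wang}.

The derivative of (\ref{eq:F}) need not be positive at large $x$, where the soft counting fails. We therefore replace it by an equivalent expression in which the last splitting is treated exactly, following an idea used for unintegrated parton densities \cite{KMR}:
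\begin{equation}\label{eq:main}
\boxed{\ \frac{\dd^2N_A}{\dd\ell\,\dd y}=\big[1+\gamma_0^2\bar U_A\big]\,\Delta_A(t)\sum_B\int_x^{1-e^{-t}}\dd z\;\sigma_A^B(z,zE\Theta)\,D_B(\ell+\ln z,y).\ }
\end{equation}
The integral is zero for $x>1-e^{-t}$. The constants $\bar U_A=U_A(\infty)$ are
\[
\bar U_g=\zeta_2-\frac{65}{144}+\varphi\Big(\frac{13r}{18}-\frac{41}{72}\Big),\qquad \bar U_q=\zeta_2-\frac58+\frac r4 .
\]

To show the equivalence, apply (\ref{eq:evol}) at hardness $E\Theta$ and split its integral at $z=1-e^{-t}$. In the upper part we may set $D_B(\ell+\ln z,y)=(r_B/r_A)D_A$. This gives
\[
\sum_B\int_x^{1-e^{-t}}\dd z\,\sigma_A^BD_B=\partial_yD_A+V_AD_A-\gamma_0^2u_AD_A .
\]
The error is $\cO{\gamma_0^4D_A}$, plus $\cO{\gamma_0^3D_A}$ times an integrable function of $t$. At fixed $\ell$ we have $\partial_y=-\partial_t$, so the first two terms, multiplied by $\Delta_A$, make up $-\partial_t(\Delta_AD_A)$.

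Now integrate (\ref{eq:main}) from $t$ upwards. The effective range has length $\cO{1/\gamma_0}$, so the errors add up to $\cO{\gamma_0^3}$. In the term with $u_A$, which decays exponentially, $\Delta_AD_A$ may be taken at the lower limit. The integral is
\[
\big[1+\gamma_0^2\bar U_A\big]\big[1-\gamma_0^2\big(\bar U_A-U_A(t)\big)\big]\Delta_AD_A ,
\]
which equals (\ref{eq:F}) to the stated accuracy.

If hadrons are counted within a cone $\Theta_c=\Theta_0e^{-t_c}$, with fixed $t_c\ge0$, the $\kt$-spectrum is
\begin{equation}\label{eq:kt}
\boxed{\ \frac{\dd N_A}{\dd\ln\kt}=\int_0^{Y-y-t_c}\dd\ell\;\frac{\dd^2N_A}{\dd\ell\,\dd y}.\ }
\end{equation}
For a mixed sample, it is averaged with the flavor fractions. Its accuracy follows from an integration by parts,
\begin{equation}\label{eq:parts}
\frac{\dd N_A}{\dd\ln\kt}=F_A(Y-y-t_c,t_c)-\int_{t_c}^{Y-y}\dd t\;(\partial_\ell F_A)(Y-y-t,t).
\end{equation}
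The derivative costs $\gamma_0$ and the integration gives $1/\gamma_0$. Beyond $t\sim1/\gamma_0$ the integrand falls like a Gaussian in $\gamma_0t$, down to terms suppressed by powers of $\Theta/\Theta_0$. The relative error of (\ref{eq:F}) thus carries over, and (\ref{eq:kt}) is complete at NMLLA. This settles point $(i)$.

Every factor in (\ref{eq:main}) is non-negative as long as $1+\kappa\gamma_0^2>0$ at scales above $\kt$. For $n_f=3$ one has $\kappa\approx-0.159$, and the condition is only $\alpha_s<3.3$. The integral (\ref{eq:kt}) can therefore start at $\ell=0$, which settles point $(ii)$.

The same formula also covers $\kt\sim Q$. There $\Delta_A=1+\cO{\alpha_s}$, and (\ref{eq:main}) reduces to the exact lowest-order result: a parton $B$ is emitted at the angle $\theta=\Theta/(1-z)<\Theta_0$ and fragments with the momentum fraction $x/z$. The spectrum ends at $\kt=Q/4$, the kinematic limit for two partons.

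In the soft region the remaining integral can be done in closed form. Take $\Theta_c=\Theta_0$ and let ${\cal M}_A(\omega)=\langle\sum_h(k_{\perp h}/Q)^\omega\rangle$. Since $\kt/Q=xe^{-t}$, we have ${\cal M}_A=D_A(\omega,Y)-\omega\int_0^\infty\dd t\,e^{-\omega t}F_A(\omega,t)$. The $\cO{e^{-t}}$ part of (\ref{eq:fas}) contributes only $\cO{\omega\gamma_0^2}$. Expanding $S_A(t)$ and $\ln D_A(\omega,Y-t)$ with $t\sim1/\gamma_0$ gives
\begin{equation}\label{eq:closed}
\frac{{\cal M}_A(\omega)}{D_A(\omega,Y)}=1-\omega\int_0^\infty\dd t\;e^{-\nu t-\eta t^2/2}\Big[1+E_1+E_2+\tfrac12E_1^2\Big]+\cO{\gamma_0^3}.
\end{equation}
Here $\nu=\omega+\gamma_A$ and $\eta=r_A\gamma_0^2$, with $\gamma_A$ given by (\ref{eq:riccati}). The MLLA and NMLLA terms are
\begin{align*}
E_1&=\eta\beta_At+\tfrac12\gamma_A't^2-\tfrac13\eta\beta_0\gamma_0^2t^3,\\
E_2&=-c_A\gamma_0^2-\tfrac12\eta(K-\beta_0\beta_A)\gamma_0^2t^2-\tfrac16\gamma_A''t^3-\tfrac14\eta\beta_0^2\gamma_0^4t^4 .
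\end{align*}
The integrals $I_n=\int_0^\infty\dd t\,t^ne^{-\nu t-\eta t^2/2}$ follow from
\[
I_0=\sqrt{\frac\pi{2\eta}}\;e^{\nu^2/2\eta}\,{\rm erfc}\frac\nu{\sqrt{2\eta}},\qquad \eta I_{n+1}=nI_{n-1}-\nu I_n+\delta_{n0}.
\]
The ratio (\ref{eq:closed}) contains no hadronization parameter. At $\omega=0$ its integral is the mean value $\langle t\rangle$, which relates the two spectra through $\langle\ln(Q/\kt)\rangle=\langle\ell\rangle+\langle t\rangle$. With (\ref{eq:gamma0}) and $n_f=3$,
\begin{equation}
\langle t\rangle_g=\frac{0.656}{\gamma_0}+0.202-0.187\,\gamma_0,\qquad
\langle t\rangle_q=\frac{0.774}{\gamma_0}+0.095+0.287\,\gamma_0,
\end{equation}
up to $\cO{\gamma_0^2}$. For the energy flux the leading term is $1/\gamma_0$ for both flavors.

Finally, we match the two axes, again for $\Theta_c=\Theta_0$. Let $v=\partial_\ell\ln D_A/\gamma_0$ at $\ell=Y-y$. At leading order (\ref{eq:evol}) gives $\partial_y\ln D_A=\gamma_0/v$, so $v=1$ at the hump and $v>1$ on its hard side. Equation (\ref{eq:parts}) becomes
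\[
\frac{\dd N_A}{\dd\ln\kt}=D_A(Y-y,y)\Big[1-\Big(v-\frac1v\Big)J_A(v)\Big],\qquad J_A(v)=\int_0^\infty\dd s\,e^{-vs-r_As^2/2}.
\]
For the energy flux, the color current of \cite{PM,RPR} changes only by $\cO{\gamma_0^2t}=\cO{\gamma_0}$ over the relevant angles. Hence $F_A=D_A$ at leading order, $J_A$ is replaced by $1/v$, and the spectrum is $D_A/v^2$. The ratio is
\begin{equation}\label{eq:ratio}
\frac{(\dd N_A/\dd\ln\kt)_{\rm momentum}}{(\dd N_A/\dd\ln\kt)_{\rm flux}}=1+(v^2-1)\big[1-vJ_A(v)\big]+\cO{\gamma_0},
\end{equation}
which answers point $(iii)$.

The inequalities $1-a<e^{-a}<1$ for $a>0$ give $0<1-vJ_A<r_A/v^2$. The ratio is therefore below one on the soft side of the hump, and between $1$ and $1+r_A$ on the hard side. For gluon jets it is $0.58$ at $v=1/2$ and $1.47$ at $v=2$. It tends to $1+r_A$ at large $v$.

This limit can be checked with a single emission. A soft gluon and its emitter have opposite transverse momenta about the momentum axis, so both contribute hadrons at a given $\kt$, in the proportion $1:r_A$. The energy flux follows the emitter, and about it only the gluon contributes.

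\section{Conclusion}

We have expressed the $\kt$-spectrum about the momentum axis of a jet through the hump-backed plateau, with all corrections of relative order $\sqrt{\alpha_s}$ and $\alpha_s$. The result, Eqs.~(\ref{eq:main}) and (\ref{eq:kt}), is positive, has no $\ell_{\rm min}$, and is also exact at lowest order for $\kt\sim Q$. Between the soft and hard regions it is an interpolation. It applies to narrow anti-$k_t$ jets and neglects hadron masses and power corrections.

The change of axis is parametrically larger than both the MLLA and the NMLLA corrections. The factor (\ref{eq:ratio}) depends on $\kt$, so normalizing theory and data in one bin does not remove it. The agreement of the energy-flux calculation with the CDF data \cite{RPR,CDF} should be re-examined in this light. We have made no comparison with data, and the subleading terms would have to be adapted to the cone algorithm used by CDF. For anti-$k_t$ jets, (\ref{eq:F}) and (\ref{eq:closed}) can be tested directly by measuring the $\ell$- and $\kt$-spectra in the same samples.

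\end{document}
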